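\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}

\title{Partial Exploration in Multi-Agent Competition:\\ Who Has to Explore for Q-learning to Converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth Q-learning converges in weighted zero-sum polymatrix games if every agent explores, and it can cycle if no agent does. We determine what happens in between. Outside an algebraic hypersurface of games, and for all nonnegative exploration rates at once, the quantal response equilibrium is unique. It is globally asymptotically stable if and only if every agent who mixes at equilibrium is linked to an exploring agent by a path of mixing agents. For given rates and almost every game, either all interior trajectories converge exponentially fast or almost none converges. A set of explorers guarantees convergence in almost every game on a network exactly when it is vertex-edge dominating, and in every game exactly when it is a vertex cover. In particular, one explorer suffices in almost every game on a complete network, whatever the number of agents and however small its exploration rate.
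\end{abstract}

\section{Introduction}

Learning in zero-sum networks has two well understood extremes. If no agent explores, smooth Q-learning is the replicator dynamics, which is recurrent whenever there is an interior equilibrium \cite{MPP}. If every agent explores, then Leonardos, Piliouras and Spendlove \cite[Theorem 4.1]{LPS} proved that play converges exponentially fast to a unique quantal response equilibrium (QRE).

The second guarantee depends on all agents, and it says nothing once a single agent stops exploring. Its hypothesis cannot simply be deleted. The experiments in \cite{LPS} include a network in which exploration by several agents does not produce a unique outcome. They also include two-agent games in which one explorer does. This leaves the following question.

\medskip
\textit{For which exploration rates, zero rates included, does Q-learning converge in a competitive network? Can a few explorers stabilize everyone else?}

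\paragraph{Model and Results.}
We study the dynamics of \cite{LPS} on the whole range of rates $T_k\ge0$. The relevant object is the subnetwork of agents who mix at the QRE. Our main result (Theorem~\ref{thm:main}) holds for all games outside one algebraic hypersurface, which does not depend on the rates. It states that the QRE is unique, and that it is globally asymptotically stable if and only if each connected component of this subnetwork contains an explorer. Thus the effect of exploration travels arbitrarily far, and only agents with pure equilibrium strategies can block it.

For given rates and almost every game, convergence is exponentially fast when this criterion holds, and almost no trajectory converges when it fails (Theorem~\ref{thm:rate}). We also characterize the sets of explorers that guarantee convergence without knowledge of the payoffs (Theorem~\ref{thm:who}). On a complete network with $n$ agents, $n-1$ explorers are needed to handle every game, but one explorer handles almost every game.

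The difficulty is that the Lyapunov function of \cite{LPS} is no longer strict. Agents who do not explore might oscillate forever while their effects on each explorer cancel. This does occur in special games (Section~\ref{sec:examples}). We exclude it in generic games, for oscillations of any amplitude, by an extremal argument followed by a residue computation on the Zariski closure of an orbit.

\paragraph{Other Related Works.}
Hussain, Belardinelli and Piliouras \cite{HBP} extended the convergence theorem of \cite{LPS} to weighted monotone games (see Remark~\ref{rem:monotone}). Convergence in general networks under sufficiently large rates is proved in \cite{HLBP,Leonte}. These results require all rates to be positive. For one explorer, \cite[Appendix C]{LPS} computes the rest points in $2\times2$ games. Abe, Sakamoto, Ariu and Iwasaki \cite{ASAI} prove a linear rate for projected gradient descent-ascent in two-player zero-sum games when only one player is regularized. In both cases every interaction involves a regularized agent, as in our vertex cover case, and the difficulty above does not arise.

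Partial dissipation is a classical topic for Lotka--Volterra systems. Redheffer and his coauthors combined LaSalle's principle with rules that propagate convergence along the interaction graph of a stably dissipative system \cite{RZ}; see \cite{Du} for a recent classification. Duarte, Fernandes and Oliva \cite{DFO} showed that the remaining motion is Hamiltonian, and Alishah, Duarte and Peixe \cite{ADP} extended this theory to polymatrix replicators. Our reduction to a conservative system follows that line of work. The new step is to prove that the remaining motion is generically trivial in each component with an explorer, on arbitrary graphs and with arbitrary numbers of actions. Taking residues of logarithmic forms to obtain integer relations is a standard device of differential algebra \cite{Ax,Ros}. The linear algebra behind our exponential rate is in the spirit of structural controllability \cite{Lin}.

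\section{Game-Theoretic Preliminaries}\label{sec:prelim}

Fix a finite graph $G=(V,E)$ without isolated vertices, finite action sets $S_k$ with $|S_k|\ge2$, and weights $w_k>0$ for $k\in V$. Let $S=\{(k,i):k\in V,\ i\in S_k\}$, and let $\Delta\subset\R^S$ be the set of mixed profiles $x=(x_k)_{k\in V}$. A \emph{polymatrix game} $\Gamma$ on $G$ is a block matrix $A=(A_{kl})$ with $A_{kl}=0$ unless $[k,l]\in E$. The reward vector is $r(x)=Ax$, and agent $k$ earns $x_k^\top r_k(x)$.

\paragraph{Weighted Zero-Sum Polymatrix Games.}
The game is \emph{weighted zero-sum} if
\[
\sum\nolimits_{k\in V}w_k\,x_k^\top r_k(x)=0\qquad\text{for all }x\in\Delta .
\]
These games form a vector space $\cG$. ``Almost every game'' refers to Lebesgue measure on $\cG$.

Let $W$ be the diagonal matrix that multiplies block $k$ by $w_k$. Let $L=\{v\in\R^S:\sum_iv_{ki}=0\text{ for all }k\}$, and let $\Pi$ be the orthogonal projection onto $L$. Write $\cM$ for the space of skew-symmetric matrices $M=\Pi M\Pi$ with $M_{kl}=0$ unless $[k,l]\in E$. The next lemma is a version of the known reduction to pairwise constant-sum games \cite{CCDP}. Its proof is in Appendix~\ref{app:A}.

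\begin{lemma}[Normal form]\label{lem:normal}
There is a surjective linear map $\Gamma\mapsto(M,b)$ from $\cG$ to $\cM\times L$ such that
\[
g(x):=\Pi Wr(x)=Mx+b\qquad\text{for all }x\in\Delta .
\]
\end{lemma}

Null sets and nonzero polynomials on $\cM\times L$ therefore pull back to null sets and nonzero polynomials on $\cG$.

\begin{remark}\label{rem:monotone}
Finite weighted monotone games \cite{HBP} have the same normal form. In such a game the Jacobian of $g$ on $L$ has a negative semidefinite symmetric part and zero diagonal blocks, so it is skew-symmetric at every point. A smooth map with this property is affine.
\end{remark}

\paragraph{Faces.}
A \emph{face} is a family $F=(F_k)$ of nonempty sets $F_k\subseteq S_k$, viewed as a subset of $S$. Let $\Delta_F^\circ$ be the set of profiles with support exactly $F$. For $K\subseteq V$, let $v_K$ be the vector $v$ with its blocks outside $K$ set to zero. Put
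\[
L_F=\{v\in L:\supp v\subseteq F\},\qquad L_{F,K}=\{v\in L_F:v=v_K\},
\]
and let $\Pi_F,\Pi_{F,K}$ be the orthogonal projections onto these spaces. Thus $\Pi_{F,K}v=0$ means that $v_k$ is constant on $F_k$ for each $k\in K$. Finally, $G_F$ is the subgraph of $G$ induced by the agents with $|F_k|\ge2$.

\section{Joint-learning Model: Q-learning with Partial Exploration}

Given exploration rates $T\in[0,\infty)^V$, the \emph{Q-learning dynamics} are
\begin{equation}\label{eq:Q}
\dot x_{ki}=x_{ki}\Big[r_{ki}(x)-x_k^\top r_k(x)-T_k\big(\ln x_{ki}-x_k^\top\ln x_k\big)\Big].
\end{equation}
See \cite{LPS} for the derivation from Q-value updates. We call $R=\{k:T_k>0\}$ the set of \emph{explorers} and put $N=V\setminus R$. The dynamics depend on $\Gamma$ only through $(M,b)$, and they preserve supports.

\paragraph{Quantal Response Equilibria.}
A profile $p$ is a \emph{QRE} if each $p_k$ maximizes $x_k^\top r_k(p)-T_kx_k^\top\ln x_k$ over the mixed strategies $x_k$. Equivalently, $p_{ki}$ is proportional to $\exp(r_{ki}(p)/T_k)$ for $k\in R$, and $p_k$ is a best response to $p$ for $k\in N$. A QRE is a Nash equilibrium of a continuous concave game, so one exists \cite{Rosen}. For $k\in N$ we define the \emph{slacks}
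\[
\sigma_{ki}=\max\nolimits_jr_{kj}(p)-r_{ki}(p)\ge0 .
\]
They vanish on the support of $p$.

A trajectory can converge to $p$ only if it lies in
\[
\Delta_p=\{x\in\Delta:\supp x\supseteq\supp p\}.
\]
This set is open in $\Delta$ and contains $p$ and all interior profiles. The vector field \eqref{eq:Q} is smooth on it, because explorers are fully mixed at $p$.

\begin{definition}[Equilibrium network]
The \emph{equilibrium network} of a QRE $p$ is $G_p:=G_{\supp p}$, the subgraph induced by the agents whose strategy at $p$ is not pure. A connected component of $G_p$ is \emph{damped} if it contains an explorer.
\end{definition}

\section{Convergence of Q-learning with Partial Exploration}\label{sec:conv}

\paragraph{Main Result.}
The equilibrium network decides stability in all games outside a hypersurface.

\begin{theorem}[Convergence for arbitrary exploration rates]\label{thm:main}
There is a nonzero polynomial $P$ on $\cG$ such that the following holds for every game with $P(\Gamma)\ne0$ and every $T\in[0,\infty)^V$.
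\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item There is a unique QRE $p$. The time average of every trajectory in $\Delta_p$ converges to $p$.
\item Along every trajectory in $\Delta_p$, we have $x_k(t)\to p_k$ for each agent $k$ who is pure at $p$ or lies in a damped component of $G_p$.
\item The following are equivalent: (a) every component of $G_p$ is damped; (b) $p$ is asymptotically stable; (c) every trajectory in $\Delta_p$, and in particular every interior trajectory, converges to $p$.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch of Proof]
Complete proofs of all results in this section are in Appendix~\ref{app:B}. We use the weighted Kullback--Leibler divergence
\[
D(p\|x)=\sum\nolimits_{k}w_k\sum\nolimits_{i:\,p_{ki}>0}p_{ki}\ln(p_{ki}/x_{ki}).
\]
The first step is the computation of \cite[Lemmas 4.2 and 4.3]{LPS}, with an additional term for the slacks.

\begin{lemma}\label{lem:limit}
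Let $\Gamma\in\cG$, let $p$ be a QRE, and let $x(t)$ be a trajectory in $\Delta_p$. Then
\begin{equation}\label{eq:lyap}
\frac{d}{dt}D(p\|x)=-\sum_{k\in R}w_kT_k(x_k-p_k)^\top(\ln x_k-\ln p_k)-\sum_{k\in N}w_k\sigma_k^\top x_k\le0 .
\end{equation}
The $\omega$-limit set $\Omega$ of $x(t)$ is a compact invariant subset of $\Delta_p$. Every $z\in\Omega$ satisfies $z_k=p_k$ and $g_k(z)=g_k(p)$ for $k\in R$, and $\sigma_k^\top z_k=0$ for $k\in N$. The trajectories in $\Omega$ solve
\begin{equation}\label{eq:C}
\dot z_{ki}=w_k^{-1}z_{ki}\Big[\big(M(z-p)\big)_{ki}-z_k^\top\big(M(z-p)\big)_k\Big],\qquad(k,i)\in S.
\end{equation}
\end{lemma}

System \eqref{eq:C} conserves $D(p\|z)$. We have to understand its solutions along which some agents stand still. The next definition states what we need without reference to $T$. This is why one polynomial serves all rates.

\begin{definition}[Regular games]\label{def:regular}
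A triple $(F,K,p)$, consisting of a face, a set of agents and a profile, is \emph{indifferent} if $\supp p\subseteq F$ and $\Pi_{F,K}\,g(p)=0$. A game is \emph{regular} if every indifferent triple has the following two properties.
\begin{enumerate}[label=(G\arabic*),itemsep=1pt]
\item If $v\in L_{F,K}$ and $\Pi_FMv=0$, then $v=0$.
\item Suppose that $p\in\Delta_F^\circ$ and that $z(t)\in\Delta_F^\circ$ solves \eqref{eq:C} with $z_l\equiv p_l$ for all $l\notin K$. Then $z_C\equiv p_C$ for every component $C$ of $G_F$ that is not contained in $K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
The games that are not regular lie in the zero set of a nonzero polynomial $P$ on $\cG$.
\end{proposition}

The substance of this proposition is (G2). An agent who stands still imposes a linear constraint on its neighbors. By skew-symmetry, the constrained solutions then have a second conserved quantity which, like the divergence, is a linear combination of the $\ln z_{ki}$. We select a constrained orbit that is extremal for these two quantities. Some combination of their differentials vanishes on the Zariski closure of that orbit. Its residues yield integer relations that fail for almost all payoffs.

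In a regular game, (G1) implies that every trajectory in $\Omega$ has the same support as $p$ and has time average $p$. Property (G2) with $K=N$ then shows that every damped component is at equilibrium on $\Omega$. Conversely, an undamped component conserves its own share of the divergence on the face of $p$.
\end{proof}

\paragraph{Speed of Convergence.}
The exponential speed in the theorem of \cite{LPS} also survives, and an undamped component prevents convergence from almost all starting points.

\begin{theorem}[Dichotomy]\label{thm:rate}
Fix $T\in[0,\infty)^V$. For almost every game, the convergence in Theorem~\ref{thm:main}(ii) is exponentially fast, and exactly one of the following holds.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Every component of $G_p$ is damped, and every interior trajectory converges to $p$ exponentially fast.
\item Some component of $G_p$ is not damped, and the interior points whose trajectory converges form a set of measure zero.
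\end{enumerate}
\end{theorem}

\paragraph{Who Has to Explore.}
A set $R\subseteq V$ is a \emph{vertex cover} if every edge has an endpoint in $R$. It is \emph{vertex-edge dominating} \cite{LHHF} if every edge has an endpoint that belongs to $R$ or has a neighbor in $R$.

\begin{theorem}[Sets of explorers]\label{thm:who}
Fix $T\in[0,\infty)^V$ with set of explorers $R$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item All interior trajectories converge in \emph{every} game in $\cG$ if and only if $R$ is a vertex cover. In that case the limit is the unique minimizer of $D(\cdot\|x(0))$ over the set of QRE.
\item All interior trajectories converge in \emph{almost every} game in $\cG$ if and only if $R$ is vertex-edge dominating. In that case they converge to the unique QRE whenever $P(\Gamma)\neq0$, and they do so exponentially fast in almost every game.
\end{enumerate}
\end{theorem}

\paragraph{Equilibrium Selection.}
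When the explorers form a vertex cover, Theorem~\ref{thm:who}(i) identifies the selected equilibrium even if there is a continuum of them. When $P(\Gamma)\ne0$, the map from $T\in[0,\infty)^V$ to the QRE is single-valued with closed graph, hence continuous. A vertex-edge dominating set of agents can therefore bring the whole network arbitrarily close to its Nash equilibrium by using small positive rates, while all other agents use rate zero.

\section{Examples: Partial Exploration in Competitive Networks}\label{sec:examples}

\paragraph{Dense and Sparse Networks.}
In a complete multipartite graph, every edge has an endpoint adjacent to any given vertex. Hence any single explorer suffices for almost every game. This covers complete graphs and two teams in which all opposing pairs interact. On a path with $n$ vertices, one vertex dominates up to four consecutive edges. The least number of explorers is then $\lceil(n-1)/4\rceil$ for almost every game, against $\lfloor n/2\rfloor$ for every game. On any connected graph, one explorer suffices if $P(\Gamma)\ne0$ and no agent is pure at the QRE.

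\paragraph{Exceptional Games.}
The condition $P(\Gamma)\neq0$ cannot be dropped, even if every edge carries a nontrivial game. Take the path $1,2,3,4,5$ with two actions per agent, unit weights and $R=\{3\}$. Let $e=(1,-1)^\top$, $b=0$ and
\[
M_{12}=M_{54}=M_{32}=-M_{34}=ee^\top,
\]
with the opposite blocks given by skew-symmetry. The uniform profile is a QRE, and its equilibrium network is connected and damped. However, the set on which $x_3$ is uniform, $x_1=x_5$ and $x_2=x_4$ is invariant. On it, the pairs $(1,2)$ and $(5,4)$ follow the same periodic orbit of Matching Pennies, and their effects on agent $3$ cancel.

\paragraph{Exceptional Rates.}
Unlike convergence, exponential speed cannot hold for all $T$ at once. Suppose that $p_{ki}=\sigma_{ki}=0$ for some action of an agent $k\in N$. Along an interior trajectory converging to $p$ we have $\dot x_{ki}/x_{ki}\to0$, so $x_{ki}$ decays more slowly than any exponential. This happens in an open set of $2\times2$ games with one explorer, at the critical rate computed in \cite[Appendix C]{LPS}. Theorem~\ref{thm:main} covers such critical rates as well.

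\section{Conclusions}

In generic competitive networks, Q-learning needs one explorer in each connected group of mixing agents, and this condition is also necessary for asymptotic stability. The positive rates can be arbitrary. Our proofs do not give an explicit polynomial $P$, or a lower bound on the exponent in terms of the payoffs. We also leave open whether the measure-zero statement in Theorem~\ref{thm:rate}(ii) holds for all rates simultaneously.

\appendix

\section{Omitted Proofs and Materials: Section~\ref{sec:prelim}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $u$ be the uniform profile, and put $M=\Pi WA\Pi$ and $b=\Pi WAu$. Since $\Pi x=x-u$ on $\Delta$, we have $g(x)=Mx+b$. For $v\in L$, the polynomial $(u+sv)^\top WA(u+sv)$ vanishes for small $s$. Its quadratic coefficient is $v^\top Mv$, so $M$ is skew-symmetric.

For surjectivity, take $(M,b)\in\cM\times L$ and choose a neighbor $l(k)$ of each $k$. Let $\mathbf 1_l\in\R^S$ be the indicator vector of the actions of $l$. The matrix
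\[
\hat A=M+\sum\nolimits_k\big(b_{\{k\}}\mathbf 1_{l(k)}^\top-\mathbf 1_{l(k)}b_{\{k\}}^\top\big)
\]
is skew-symmetric with blocks only on edges. Hence $A=W^{-1}\hat A$ lies in $\cG$, and $\Pi WAx=Mx+b$ on $\Delta$.
\end{proof}

\section{Omitted Proofs and Materials: Section~\ref{sec:conv}}\label{app:B}

\subsection{Limit Sets}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Differentiating along \eqref{eq:Q} gives
\[
\frac{d}{dt}D(p\|x)=(x-p)^\top g(x)-\sum_{k\in R}w_kT_k(x_k-p_k)^\top\ln x_k .
\]
By skew-symmetry, $(x-p)^\top g(x)=(x-p)^\top g(p)=\sum_kw_k(x_k-p_k)^\top r_k(p)$. The term $(x_k-p_k)^\top r_k(p)$ equals $T_k(x_k-p_k)^\top\ln p_k$ for $k\in R$ and $-\sigma_k^\top x_k$ for $k\in N$. This proves \eqref{eq:lyap}.

The sublevel sets of $D(p\|\cdot)$ are compact subsets of $\Delta_p$. So the trajectory exists for all $t\ge0$, and by LaSalle's principle the right side of \eqref{eq:lyap} vanishes on the compact invariant set $\Omega$. Hence $z_k=p_k$ for $k\in R$ and $\sigma_k^\top z_k=0$ for $k\in N$.

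For $k\in R$, invariance gives $\dot z_k=0$, that is, $g_k(z)=w_kT_k\Pi\ln p_k=g_k(p)$. Both sides of \eqref{eq:C} then vanish. For $k\in N$, the vector $g_k(p)$ is constant on the support of $z_k$. Since $g(z)=g(p)+M(z-p)$, equation \eqref{eq:Q} becomes \eqref{eq:C}.
\end{proof}

For any $p\in\Delta$, system \eqref{eq:C} is polynomial and preserves $\Delta$ and supports. Its solutions in $\Delta$ are therefore real analytic and defined on $\R$. On $\Delta_p$ they satisfy $\frac{d}{dt}D(p\|z)=(z-p)^\top M(z-p)=0$. Write $\ip{y}{v}=y^\top Wv$. If $z$ has support $F$, then
\begin{equation}\label{eq:log}
\frac{d}{dt}\ip{c}{\ln z}=c^\top M(z-p)\qquad\text{for all }c\in L_F .
\end{equation}
Here and below, logarithms are taken only of coordinates in $F$.

\begin{lemma}\label{lem:bounded}
Assume that (G1) holds for all indifferent triples. Let $(F,K,p)$ be indifferent, and let $z(t)\in\Delta_F^\circ$ solve \eqref{eq:C} with $z_l\equiv p_l$ for $l\notin K$. Then $X(t)=\int_0^t(z(s)-p)\,ds$ is bounded for $t\ge0$, and $\supp p=F$.
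\end{lemma}

\begin{proof}
As $D(p\|z)$ is constant, $\ln z_{ki}$ is bounded whenever $p_{ki}>0$. For each $k$ choose $j_k$ with $p_{kj_k}>0$. By \eqref{eq:log}, for $i\in F_k$,
\begin{equation}\label{eq:ratio}
(MX(t))_{ki}-(MX(t))_{kj_k}=w_k\ln\frac{z_{ki}(t)}{z_{kj_k}(t)}-w_k\ln\frac{z_{ki}(0)}{z_{kj_k}(0)} .
\end{equation}
The right side is bounded above, and it is bounded if $p_{ki}>0$.

Suppose that $|X(t_m)|\to\infty$. After passing to a subsequence, $X(t_m)/|X(t_m)|$ tends to a unit vector $v\in L_{F,K}$, with $v_{ki}\ge0$ whenever $p_{ki}=0$. By \eqref{eq:ratio}, the numbers $\lambda_{ki}=(Mv)_{ki}-(Mv)_{kj_k}$ are nonpositive on $F$ and zero on $\supp p$. So every term in
\[
0=v^\top Mv=\sum\nolimits_{(k,i)\in F}v_{ki}\lambda_{ki}
\]
is nonpositive, and $\lambda$ vanishes on the face $F'=\supp p\cup\supp v$. Thus $v\in L_{F',K}$ and $\Pi_{F'}Mv=0$. Since $(F',K,p)$ is indifferent, this contradicts (G1).

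Hence $X$ is bounded. By \eqref{eq:ratio}, all coordinates of $z$ in $F$ are then bounded away from zero. If $p_{ki}=0$ for some $(k,i)\in F$, we would get $X_{ki}\to\infty$. So $\supp p=F$.
\end{proof}

\subsection{Non-resonance}

For a face $F$ and a set $K\subseteq V$, define
\begin{gather*}
Z=\{c\in L_F:\Pi_{F,K}Mc=0\},\qquad \cA=\{c_K:c\in Z\},\\
\cQ=\{q_K:q\in\aff\Delta_F^\circ,\ \Pi_{F,K}(Mq+b)=0\}.
\end{gather*}
The set $\cQ$ is empty or a translate of the vector space $\cA$. Let $K_1$ be the set of $k\in K$ such that $a_k\ne0$ for some $a\in\cA$. By an \emph{integer vector} we mean an element of $\mathbb Z^S$ supported on $F_K=\{(k,i)\in F:k\in K\}$. An integer vector $\nu$ is \emph{visible} if $\nu_k$ is nonconstant on $F_k$ for some $k\in K_1$.

\begin{lemma}\label{lem:nonres}
For almost every $(M,b)$, the following hold for all $F$ and $K$.
\begin{enumerate}[label=(N\arabic*),itemsep=1pt]
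\item $\Pi_{F,\{k\}}M\Pi_{F,\{l\}}\ne0$ for every edge $[k,l]$ of $G_F$.
\item If $\nu$ is visible, then $a\mapsto\ip a\nu$ is not identically zero on $\cA$.
\item If $\nu$ is visible, $\nu'$ is an integer vector with $\Pi_F\nu'\notin\R\,\Pi_F\nu$, and $\cQ\neq\emptyset$, then
\[
(q,a)\mapsto\ip q\nu\ip a{\nu'}-\ip q{\nu'}\ip a\nu
\]
is not identically zero on $\cQ\times\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many choices of $F,K,\nu,\nu'$, so we may fix them. The sets of parameters at which the conditions fail are then semialgebraic, hence measurable. Condition (N1) fails only on proper linear subspaces.

For (N2), fix $k\in K$ such that $\nu_k$ is nonconstant on $F_k$. Let $\mathcal B$ be the set of $M$ for which $k\in K_1$ and $\ip\cdot\nu$ vanishes on $\cA$. Let the group $\prod_l\mathrm{GL}(L_{F,\{l\}})$ act on $\R^S$ blockwise on $L_F$ and as the identity on $L_F^\perp$. Each element $\gamma$ induces a linear automorphism $\gamma\cdot M=\gamma^{-\top}M\gamma^{-1}$ of $\cM$. Both $\gamma$ and $\gamma^\top$ commute with $\Pi_{F,K}$. So replacing $M$ by $\gamma\cdot M$ replaces $\cA$ by $\gamma\cA$ and leaves $K_1$ unchanged.

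Fix $M$. If $k\notin K_1$, then $\gamma\cdot M\notin\mathcal B$ for all $\gamma$. Otherwise choose $a\in\cA$ with $a_k\neq0$. The function $\gamma\mapsto\ip{\gamma a}{\nu}$ is a nonzero linear form in the blocks of $\gamma$, so $\gamma\cdot M\notin\mathcal B$ for almost every $\gamma$. By Fubini's theorem, $\gamma^{-1}\cdot\mathcal B$ is null for some $\gamma$. Hence $\mathcal B$ is null.

For (N3), fix $M$ satisfying (N2) for which $\nu$ is visible. Choose $a\in\cA$ with $\ip a\nu\neq0$, and put $\mu=\ip a{\nu'}\nu-\ip a\nu\nu'$. The expression in (N3) equals $\ip q\mu$ for this $a$. Since $\Pi_F\mu\neq0$, the set $H=\{q\in\aff\Delta_F^\circ:\ip q\mu=0\}$ is an affine hyperplane in $\aff\Delta_F^\circ$.

If $\ip\cdot\mu$ is not identically zero on $\cA$, then it is nonconstant on $\cQ$ and (N3) holds. Otherwise the direction space of $H$ contains $Z$, and so
\[
\dim\big(\Pi_{F,K}MH\big)=\dim L_F-1-\dim Z<\dim L_{F,K}.
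\]
Failure of (N3) requires $-\Pi_{F,K}b\in\Pi_{F,K}MH$, which confines $b$ to a proper affine subspace of $L$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Excluding Hidden Oscillations}

We use three standard facts about an irreducible complex algebraic variety $Y$ of dimension $d$ \cite{BCR,Har}. If $Y$ is affine and defined over $\R$, then near a real smooth point its real points form a $d$-dimensional manifold, whose tangent space spans that of $Y$ over $\mathbb C$. If $Y$ is normal, its singular locus has codimension at least two. If $Y$ is normal and projective, a rational function with order zero along every prime divisor is constant.

\begin{lemma}\label{lem:rigid}
If (G1) holds for all indifferent triples and (N1)--(N3) hold for all $F$ and $K$, then (G2) holds for all indifferent triples.
\end{lemma}

\begin{proof}
Suppose that (G2) fails for a triple $(F,K_0,p)$, a solution $z$ and a component $C\not\subseteq K_0$. On $\Delta_F^\circ$, system \eqref{eq:C} splits into independent systems, one for each component of $G_F$. We may therefore assume that $z\equiv p$ outside $C$.

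Call $\{k:z_k\not\equiv p_k\}$ the \emph{active set} of a solution. Among the solutions in $\Delta_F^\circ$ whose active set is a nonempty subset of $C\cap K_0$, choose $z$ with a minimal active set $K$. The triple $(F,K,p)$ is indifferent. We use the objects $Z,\cA,\cQ,K_1$ attached to $(F,K)$, and note that $\cQ=p_K+\cA$.

\medskip\noindent\emph{Step 1: the constrained solutions.}
Let $U$ be the set of points of $\Delta_F^\circ$ whose solution has its active set contained in $K$. This set is invariant. Solutions are analytic, so $U$ is the subset of $\Delta_F^\circ$ on which the functions $x_{li}-p_{li}$, $l\notin K$, vanish together with all their Lie derivatives along \eqref{eq:C}. Thus $U$ is cut out of $\Delta_F^\circ$ by polynomial equations.

By minimality, the solution through any point of $U\setminus\{p\}$ has active set exactly $K$. Every agent in $K$ has a nonconstant strategy along it, because a constant strategy different from $p_k$ would contradict Lemma~\ref{lem:bounded}.

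\medskip\noindent\emph{Step 2: conserved quantities.}
Put $I_y(x)=\ip y{\ln x}$. If $c\in Z$ and $x(t)$ is a solution in $U$, then $x-p\in L_{F,K}$, and \eqref{eq:log} gives
\[
\frac{d}{dt}I_c(x)=-(x-p)^\top Mc=0 .
\]
The agents outside $K$ do not move, so $I_a$ is conserved on $U$ for every $a\in\cA$. The function $I_{p_K}$ differs from $-D(p\|\cdot)$ by a constant on $U$. Hence $I_q$ is conserved on $U$ for every $q\in\cQ$.

We claim that $K_1\neq\emptyset$. Otherwise $Z\subseteq L_{F,V\setminus K}$. Since $\dim Z\ge\dim L_F-\dim L_{F,K}$, this forces $Z=L_{F,V\setminus K}$, that is, $\Pi_{F,K}M\Pi_{F,V\setminus K}=0$. But $K$ is a nonempty proper subset of the connected set $C$, so an edge of $G_F$ leaves $K$. This contradicts (N1).

Conditions (N2) and (N3) provide countably many nonzero polynomials on $\cQ\times\cA$. Choose $(q,a)$ at which none of them vanishes. Such pairs are dense, and $D(p\|z(0))>0$. So we can take $q$ close enough to $p_K$ that its entries on $F_K$ are positive and $I_q(p)>I_q(z(0))$.

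\medskip\noindent\emph{Step 3: an extremal orbit.}
Define $\Phi:U\to\R^2$ by
\[
\Phi(x)=\big(I_q(p)-I_q(x),\ I_a(x)-I_a(p)\big).
\]
It is constant on orbits, and $\Phi(p)=0$. Since $q$ is positive on $F_K$, the first coordinate has compact sublevel sets in $U$. Hence $\Phi(U)$ is closed and meets each vertical line in a bounded set.

Write $\Phi(z(0))=(h,s)$, where $h>0$. Choose $s'$ such that $ss'\ge s^2$ and $\zeta=(h,s')\notin\Phi(U)$. Then
\[
|\Phi(z(0))-\zeta|^2=(s-s')^2\le s'^2<|\Phi(p)-\zeta|^2 .
\]
So $|\Phi-\zeta|^2$ attains its minimum over $U$ at a point different from $p$, and the minimum is positive. Every point of the orbit $O$ of this point is a minimizer. At all these points, the differential of $|\Phi-\zeta|^2$ equals the rational one-form
\[
dI_y=\sum\nolimits_{(k,i)\in F_K}w_ky_{ki}\,\frac{dx_{ki}}{x_{ki}},\qquad y=\alpha q+\beta a,
\]
for one fixed pair $(\alpha,\beta)\neq(0,0)$.

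\medskip\noindent\emph{Step 4: the Zariski closure.}
Let $Y\subseteq\mathbb C^S$ be the Zariski closure of $O$, and let $d=\dim Y$. By Step 1, $d\ge1$. The variety $Y$ is defined over $\R$ because $O$ is real. It is irreducible because a product of nonzero analytic functions of $t\in\R$ is nonzero. Consequently, the points of $O$ that are smooth points of $Y$ are Zariski dense in $Y$.

Near such a point $x$, the real points of $Y$ form a $d$-dimensional manifold $Y_x$. They satisfy every polynomial equation that holds on $O$, and their coordinates in $F$ are positive. Hence $Y_x\subseteq U$. Since $x$ is a minimizer, $dI_y$ vanishes on the tangent space of $Y_x$ at $x$, and thus on that of $Y$. By density, $dI_y$ vanishes identically as a rational one-form on $Y$.

If $d=1$, the tangent space at each such point is spanned by the velocity of the orbit. In that case $dI_a$ also vanishes identically on $Y$.

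\medskip\noindent\emph{Step 5: residues.}
Let $\tilde Y$ be the normalization of the projective closure of $Y$. Each prime divisor $\mathfrak d$ of $\tilde Y$ gives an integer vector
\[
\nu(\mathfrak d)=(\operatorname{ord}_{\mathfrak d}x_{ki})_{(k,i)\in F_K}.
\]
Near a general point of $\mathfrak d$, the divisor is the zero set of a local coordinate $\tau$, and $x_{ki}$ is $\tau^{\nu(\mathfrak d)_{ki}}$ times a unit. There $dI_y$ equals $\ip y{\nu(\mathfrak d)}\,d\tau/\tau$ plus a regular form. Therefore
\begin{equation}\label{eq:res}
\ip y{\nu(\mathfrak d)}=0\quad\text{for every }\mathfrak d,\qquad\text{and also }\ip a{\nu(\mathfrak d)}=0\text{ if }d=1 .
\end{equation}

Take $k\in K_1$. By Step 1, some ratio $x_{ki}/x_{kj}$ with $i,j\in F_k$ is nonconstant on $Y$. It has nonzero order along some prime divisor $\mathfrak d$, so $\nu=\nu(\mathfrak d)$ is visible. If $d=1$, then \eqref{eq:res} contradicts the choice of $a$.

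Let $d\ge2$. We claim that some $\nu'=\nu(\mathfrak d')$ satisfies $\Pi_F\nu'\notin\R\,\Pi_F\nu$. Suppose not. For each integer vector $\mu\in L_{F,K}$ with $\mu^\top\nu=0$, the monomial $\prod x_{ki}^{\mu_{ki}}$ then has order zero along every prime divisor, and so is constant on $Y$. These $\mu$ span a hyperplane of $L_{F,K}$. Hence $x\mapsto\Pi_F\ln x$, whose blocks outside $K$ are constant on $U$, maps the manifolds $Y_x$ of Step 4 into a line. But this map is a diffeomorphism from $\Delta_F^\circ$ onto $L_F$, and $\dim Y_x\ge2$. This proves the claim.

By \eqref{eq:res}, the nonzero pair $(\alpha,\beta)$ solves
\[
\alpha\ip q\nu+\beta\ip a\nu=0,\qquad\alpha\ip q{\nu'}+\beta\ip a{\nu'}=0 .
\]
So the determinant in (N3) vanishes at $(q,a)$, contrary to the choice of $(q,a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
We first show that (G1) fails only on a null set. Fix $M,F,K$, and suppose that some nonzero $v\in L_{F,K}$ has $\Pi_FMv=0$. Then $v^\top Mp=-p^\top Mv$ takes the same value at all profiles $p$ supported in $F$. If $(F,K,p)$ is indifferent for some $p$, then $v^\top b=-v^\top Mp$. This confines $b$ to a hyperplane of $L$. Together with Lemmas~\ref{lem:nonres} and~\ref{lem:rigid}, this shows that almost every $(M,b)$ is regular.

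The set of irregular pairs is also semialgebraic. For (G1) this follows directly from the Tarski--Seidenberg theorem. For (G2), fix $F$ and $K$. The Lie derivatives in Step 1 above are polynomials in $(z(0),p,M)$. By Hilbert's basis theorem, finitely many of them express the condition that $z_l\equiv p_l$ for all $l\notin K$. After a time shift, failure of the conclusion means $z_C(0)\neq p_C$. So the tuples $(M,b,p,z(0))$ that witness a failure form a semialgebraic set, and its projection is semialgebraic too.

A semialgebraic set of measure zero lies in the zero set of a nonzero polynomial \cite[Section 2.8]{BCR}. We pull this polynomial back to $\cG$ by Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Gamma$ be regular, let $T$ be arbitrary, and let $p$ be any QRE, with support $F$. Consider a trajectory $x(t)$ in $\Delta_p$ and a trajectory $z(t)$ in its limit set $\Omega$. By Lemma~\ref{lem:limit}, the triple $(\supp z,N,p)$ is indifferent, and $z$ solves \eqref{eq:C} with $z_l\equiv p_l$ for $l\notin N$. Lemma~\ref{lem:bounded} shows that $\supp z=F$ and that the time average of $z$ converges to $p$.

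(i) Let $\rho$ be a weak limit point of the measures $\frac1t\int_0^t\delta_{x(s)}\,ds$ as $t\to\infty$. It is an invariant probability measure on $\Omega$. By invariance and dominated convergence,
\[
\int z\,d\rho=\lim_{t\to\infty}\int\Big(\frac1t\int_0^tz(s)\,ds\Big)d\rho=p .
\]
Hence the time average of $x$ converges to $p$. An interior trajectory lies in $\Delta_p$ for every QRE $p$, so the QRE is unique.

(ii) Since $\supp z=F$, we have $z_k=p_k$ for each agent who is pure at $p$. By (G2) for $(F,N,p)$, we also have $z_k\equiv p_k$ in each damped component. These equalities hold on all of $\Omega$, so $x_k(t)\to p_k$ for these agents.

(iii) Part (ii) shows that (a) implies (c). The sublevel sets of $D(p\|\cdot)$ form a neighborhood basis of $p$ in $\Delta$, so $p$ is Lyapunov stable by \eqref{eq:lyap}. Hence (c) implies (b).

Finally, suppose that (a) fails, and let $C\subseteq N$ be an undamped component. Let $D_C(x)$ be the part of the sum $D(p\|x)$ with $k\in C$, and let $\xi(x)=\sum_{(k,i)\notin F}x_{ki}$. The neighbors of $C$ outside $C$ are pure at $p$. Using $(x-p)_C^\top M(x-p)_C=0$, we obtain on $\Delta_p$
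\begin{equation}\label{eq:DC}
\frac{d}{dt}D_C(x)=-\sum_{k\in C}w_k\sigma_k^\top x_k+(x-p)_C^\top M(x-p)_{V\setminus C}=O(\xi).
\end{equation}
In particular, $D_C$ is conserved on $\Delta_F^\circ$. This set contains points with $D_C>0$ arbitrarily close to $p$, so (b) fails.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{lemma}\label{lem:eigen}
Let $H$ be a finite graph. For almost every real skew-symmetric matrix $B$ with $B_{ij}=0$ on the non-edges of $H$, the support of each complex eigenvector with nonzero eigenvalue is a connected component of $H$.
\end{lemma}

\begin{proof}
Write $B_J$ for the principal submatrix on a vertex set $J$. For $\lambda\neq0$, the polynomial $\det(\lambda I-B_J)$ in the entries of $B_J$ is nonzero at $B_J=0$. By Fubini's theorem, for almost every $B$, principal submatrices on disjoint sets have no common nonzero eigenvalue. Hence every eigenvector of a principal submatrix with nonzero eigenvalue has connected support.

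We show by induction on connected sets $J$ that, for almost every $B$, each eigenvector of $B_J$ with nonzero eigenvalue has support $J$. This also makes the corresponding eigenspaces one-dimensional. The claim is vacuous if $|J|=1$. Suppose that such an eigenvector $v$ has support $J'\subsetneq J$. Then $J'$ is connected, and $v$ is an eigenvector of $B_{J'}$. By induction, $B_{J'}$ determines $v$ up to a scalar and finitely many choices. Some $i\in J\setminus J'$ is adjacent to $J'$, and $\sum_{j\in J'}B_{ij}v_j=0$. This is a nontrivial linear condition on entries outside $B_{J'}$, so it holds only on a null set. Applying the claim to the components of $H$ proves the lemma.
\end{proof}

\noindent\emph{Step 1: two generic properties of the QRE.}
Let $F$ be a face with $F_k=S_k$ for $k\in R$, and let $p\in\Delta_F^\circ$. The block diagonal matrix $\Sigma$ with blocks $\diag(p_k)-p_kp_k^\top$ is positive definite on $L_F$. Define the following operators on $L_F$:
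\[
Q=(\Sigma W^{-1})^{1/2},\qquad B=Q\,\Pi_FM\,Q .
\]
Choose an orthonormal basis of each $L_{F,\{k\}}$. Let $H$ be the graph on the basis vectors that joins two vectors when their agents are adjacent. For fixed $p$, the map $M\mapsto B$ is linear and onto the space of matrices in Lemma~\ref{lem:eigen}. So $B$ satisfies the conclusion of that lemma for almost every $(M,p)$.

If a game has a QRE $p$ with support $F$ and slacks $\sigma\in\R^{S\setminus F}$, then
\[
b=\Pi W\psi-Mp,\qquad\text{where }\psi_k=T_k\ln p_k\text{ for }k\in R\text{ and }\psi_k=-\sigma_k\text{ for }k\in N .
\]
This formula defines a smooth map $(M,p,\sigma)\mapsto(M,b)$. Its domain and target have the same dimension, because $\dim L_F+|S\setminus F|=\dim L$. It therefore maps null sets to null sets. There are finitely many faces. Hence almost every game is regular and has a QRE at which
\begin{enumerate}[label=(R\arabic*),itemsep=1pt]
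\item $\sigma_{ki}>0$ for all $(k,i)\notin F$;
\item $B$ satisfies the conclusion of Lemma~\ref{lem:eigen}.
\end{enumerate}
Fix such a game.

\medskip\noindent\emph{Step 2: linearization.}
On $\Delta_p$ put $\eta=W\Pi_F(\ln x-\ln p)$, and regard $T$ as a diagonal matrix. Then
\begin{equation}\label{eq:eta}
\dot\eta=\Pi_FM(x-p)-T\eta,\qquad x_k-p_k=w_k^{-1}\Sigma_k\eta_k+O(|\eta_k|^2+\xi).
\end{equation}
For $(k,i)\notin F$ we have $\dot x_{ki}=x_{ki}(-\sigma_{ki}+O(|x-p|))$. Together, $\eta$ and these $x_{ki}$ are smooth coordinates near $p$ in $\aff\Delta$. In these coordinates the Jacobian $J$ of \eqref{eq:Q} at $p$ is block triangular, with diagonal blocks $Q^{-1}(B-T)Q$ and $-\diag(\sigma)$.

The operator $B-T$ splits over the components of $G_p$. On an undamped component it is skew-symmetric. We claim that on a damped component $C$ all its eigenvalues have negative real part. If $(B-T)\theta=\lambda\theta$ with $\theta\neq0$ supported on $C$, then
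\[
\operatorname{Re}\lambda\,|\theta|^2=-\theta^*T\theta\le0 .
\]
Equality forces $\theta_R=0$ and $B\theta=\lambda\theta$. In particular $|C|\ge2$, so the basis vectors of the agents in $C$ form one component of $H$. If $\lambda\neq0$, then $\theta_R=0$ contradicts (R2). If $\lambda=0$, we may take $\theta$ real. Then $v=Q\theta\in L_{F,N}$ satisfies $\Pi_FMv=0$, contradicting (G1).

\medskip\noindent\emph{Step 3: exponential convergence.}
Consider a trajectory in $\Delta_p$. Let $(k,i)\notin F$ with $x_{ki}(0)>0$, and let $j\in F_k$. Rewards are linear, so Theorem~\ref{thm:main}(i) gives
\[
t^{-1}\ln\big(x_{ki}(t)/x_{kj}(t)\big)\to r_{ki}(p)-r_{kj}(p)=-\sigma_{ki}.
\]
By (R1), $\xi$ decays exponentially. This settles the agents who are pure at $p$.

On a damped component $C$, equation \eqref{eq:eta} reads $\dot\eta_C=J_C\eta_C+O(|\eta_C|^2+\xi)$, where all eigenvalues of $J_C$ have negative real part. We know that $\eta_C\to0$ by Theorem~\ref{thm:main}(ii). A positive definite quadratic Lyapunov function $\ell$ for $J_C$ therefore satisfies $\dot\ell\le-c\ell+O(\xi^2)$ for some $c>0$ and all large $t$. So $\eta_C$ and $x_C-p_C$ decay exponentially. This proves the first assertion and alternative (i).

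\medskip\noindent\emph{Step 4: the undamped case.}
Suppose that some component is undamped. If an interior trajectory converges, its limit is $p$ by Theorem~\ref{thm:main}(i). For each undamped component $C$, \eqref{eq:DC} then gives $D_C(x(t))=O(\int_t^\infty\xi\,ds)$. By Pinsker's inequality and Step 3, the whole trajectory converges exponentially fast.

We finish with the usual stable manifold estimate. By Step 2, $L$ splits into $J$-invariant subspaces $L^s\oplus L^c$ with $L^c\neq0$. The operators $e^{tJ}$ are uniformly bounded on $L^s$ for $t\ge0$, and on $L^c$ for all $t\in\R$. Let $\mathcal S_\varepsilon$ be the set of points whose trajectory converges to $p$, stays within distance $\varepsilon$ of $p$, and satisfies $\int_0^\infty|x-p|\,dt\le\varepsilon$.

The vector field is smooth near $p$. So the difference $v(t)$ of two trajectories starting in $\mathcal S_\varepsilon$ solves $\dot v=(J+\Theta(t))v$, with $\int_0^\infty\|\Theta\|\,dt=O(\varepsilon)$. Since $v(t)\to0$,
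\[
v^s(t)=e^{tJ}v^s(0)+\int_0^te^{(t-\tau)J}(\Theta v)^s\,d\tau,\qquad v^c(t)=-\int_t^\infty e^{(t-\tau)J}(\Theta v)^c\,d\tau .
\]
Thus $\sup_t|v|\le c_1|v^s(0)|+c_2\varepsilon\sup_t|v|$, with constants independent of $\varepsilon$. For small $\varepsilon$ we get $|v(0)|\le2c_1|v^s(0)|$. Hence $\mathcal S_\varepsilon$ is a Lipschitz graph over a subset of $L^s$, and it has measure zero.

Every convergent interior trajectory enters $\mathcal S_\varepsilon$ at some integer time. The time-$m$ maps of the flow are local diffeomorphisms of the interior, so the preimages of $\mathcal S_\varepsilon$ are null. This proves alternative (ii).\qed

\subsection{Proof of Theorem~\ref{thm:who}}

For an edge $[k,l]$, let $M^{kl}\in\cM$ have blocks $e_ke_l^\top$ and $-e_le_k^\top$ on that edge and zero blocks elsewhere, where $e_j=(1,-1,0,\dots,0)^\top\in\R^{S_j}$. This is Matching Pennies on the first two actions of $k$ and $l$.

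\medskip\noindent(i) Let $R$ be a vertex cover, let $x(t)$ be an interior trajectory, and let $p$ be a QRE. By Lemma~\ref{lem:limit}, $x_R(t)\to p_R$, so all QRE agree on $R$. The rewards of the agents in $N$ depend only on the explorers. Hence every $z\in\Omega$ has $r_k(z)=r_k(p)$ for $k\in N$, and Lemma~\ref{lem:limit} shows that $z$ is a QRE.

Choose $p^*\in\Omega$. By \eqref{eq:lyap}, $D(p^*\|x(t))$ is nonincreasing. It tends to zero along a subsequence, so $x(t)\to p^*$. The right side of \eqref{eq:lyap} is the same for all QRE, since they share $p_R$ and $\sigma$. Therefore every QRE $p$ satisfies
\[
D(p\|x(0))-D(p^*\|x(0))=\lim_{t\to\infty}D(p\|x(t)),
\]
and the limit is positive unless $p=p^*$.

Conversely, suppose that an edge $[k,l]$ has both endpoints in $N$, and take the game $(M^{kl},0)$. Agents $k$ and $l$ evolve independently of the others. They conserve the weighted divergence from each of their interior rest points, one of which is the uniform profile. If their play converges from an interior point, the limit is therefore an interior rest point. Conservation of the divergence from that limit forces their play to be constant. So no interior trajectory with $M^{kl}x(0)\neq0$ converges.

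\medskip\noindent(ii) Let $R$ be vertex-edge dominating, and let $\Gamma$ be regular, with QRE $p$ and $F=\supp p$. Suppose that $C$ is an undamped component of $G_p$. If $C=\{k\}$, then $\Pi_FMv=0$ for all $v\in L_{F,\{k\}}$, contradicting (G1). So $C$ contains an edge. One endpoint of this edge is an explorer or is adjacent to one. Explorers are vertices of $G_p$, so $C$ contains an explorer, a contradiction. All components are thus damped, and Theorems~\ref{thm:main} and~\ref{thm:rate} apply.

Conversely, suppose that $[k,l]$ is an edge such that $k$, $l$ and all their neighbors lie in $N$. Take $M=M^{kl}$. Choose $b$ so that every other agent has a strictly dominant action. For $k$ and $l$, let the first two entries of $b$ be equal, and let the remaining entries be low enough that those actions are strictly dominated.

Consider a QRE $p$ of any game close enough to this one. All agents in $N\setminus\{k,l\}$ are pure at $p$, and $k$ and $l$ use only their first two actions. Neither $k$ nor $l$ is pure. Indeed, if one of them were, the other would have a unique best response, against which the first would strictly prefer to switch. Hence $\{k,l\}$ is an undamped component of $G_p$ on a nonempty open set of games. By Theorem~\ref{thm:rate}, almost no interior trajectory converges in almost every game of this set.\qed

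\end{document}
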